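\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp Energy Estimates and the Singular Set of Extremal Solutions in Fourth Order Eigenvalue Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u^*$ be the extremal solution of $\Delta^2u=\lambda f(u)$ with Navier conditions on a smooth bounded domain of $\R^N$, where $f$ is convex and $ff''/(f')^2\to1-\frac1p$ at infinity, $1<p\le\infty$. Let $N_*>12$ be the real dimension in which the radial singular solution of the model equation becomes stable. We prove an energy estimate that reaches $N_*$, and use it to describe $u^*$ in the dimensions where it may be singular.
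\begin{itemize}
\item The singular set of $u^*$ has dimension at most $N-\lceil N_*\rceil\le N-13$.
\item $f'(u^*)\in L^s_{loc}$ for every $s<\lceil N_*\rceil/4$. For $f(u)=e^u$ this means $s<13/4$.
\end{itemize}
Both bounds are optimal among limits of stable solutions. The energy estimate also holds for Hamiltonian systems $-\Delta u=\lambda g(v)$, $-\Delta v=\lambda f(u)$, for which no monotonicity formula is known. There it shows that the singular set has codimension at least the Joseph--Lundgren dimension of the system, and that the extremal solution is bounded below that dimension.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain. We consider
\begin{equation*}\tag{$N_\lambda$}
\Delta^2u=\lambda f(u)\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega,
\end{equation*}
together with the Hamiltonian system
\begin{equation*}\tag{$S_\lambda$}
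-\Delta u=\lambda g(v),\quad-\Delta v=\lambda f(u)\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega.
\end{equation*}
The first problem is the case $g(v)=v$ of $(S_{\sqrt\lambda})$. We put $F(y)=1+\int_0^yf$ and $G(y)=1+\int_0^yg$, and assume throughout:

\medskip
(R):\quad $f,g$ are smooth and convex on $[0,\infty)$, with $f',g'>0$, $f(0)>0$, $g(0)\ge0$;

\medskip
(A):\quad $\displaystyle\lim_{\infty}\frac{Ff'}{f^2}=\frac p{p+1}$ and $\displaystyle\lim_{\infty}\frac{Gg'}{g^2}=\frac q{q+1}$, where $1\le q\le p\le\infty$, $p>1$, $q<\infty$.

\medskip\noindent
By l'H\^opital's rule, the condition on $f$ in (A) holds if $ff''/(f')^2\to1-\frac1p$. It allows $(1+u)^p$ and its logarithmic perturbations and, with $p=\infty$, functions such as $e^u$ or $e^{e^u}$. Our question is how singular the extremal solution can be, in an arbitrary dimension and without symmetry.

\subsection{The second order case}
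For $-\Delta u=\lambda f(u)$ with Dirichlet conditions, the following is known.
\begin{itemize}
\item The extremal solution $u^*$ is bounded for $N\le9$, for every positive, increasing, convex and superlinear $f$ \cite{CFRS}.
\item For $f(u)=e^u$, the Crandall--Rabinowitz estimate \cite{CR} gives $e^{u^*}\in L^s$ for $s<5$ in every dimension. This is exactly the integrability of the singular solution in $\R^{10}$, and it leads to the bound $N-10$ for the dimension of the singular set \cite{W}.
\item Figalli and Franceschini \cite{FF} bound the dimension of the singular set for general convex $f$, in terms of an exponent determined by $f$ at infinity.
\end{itemize}

\subsection{The fourth order case}
To describe the expected threshold, set
\[
\frac1c=1-\frac1{p+1}-\frac1{q+1},\qquad\alpha=\frac{2c}{p+1},\qquad\beta=\frac{2c}{q+1},\qquad d=\frac{\beta-\alpha}2 .
\]
Then $2c=\alpha+\beta+2$ and $0\le d\le1$. For $k>\alpha+\beta$ let
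\[
H(k)=\frac{k^2}4-d^2,\qquad\Lambda(k)=\sqrt{(\alpha+2)(\beta+2)(k-\alpha)(k-\beta)}.
\]
The logarithmic derivative of $H^2/\Lambda^2$ is $\frac2{k-2d}-\frac1{k-\beta}+\frac2{k+2d}-\frac1{k-\alpha}>0$. At $k=2c+6$ we have $H=(\alpha+4)(\beta+4)<\Lambda$. Hence there is a unique real number $N_*>2c+8$ with
\[
H(N_*-2)=\Lambda(N_*-2).
\]
This is the \textbf{Joseph--Lundgren dimension}, from which on the radial singular solution is stable (see Section \ref{sec:ex}). If $q=1$ then $c\ge2$, so $N_*>12$. For $\Delta^2u=e^u$ one finds $N_*=12.56\ldots$

The closest earlier results are these.
\begin{itemize}
\item Cowan, Esposito and Ghoussoub \cite{CEG} began the study of energy estimates for $(N_\lambda)$ on general domains. They proved regularity for $N\le5$ in general and for $N\le8$ when $f(u)=e^u$. They attributed the gap with the radial result $N\le12$ of \cite{DDGM} to a loss in the energy estimate.
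\item Cowan and Ghoussoub \cite{CG}, and Dupaigne, Farina and Sirakov \cite{DFS}, found the second order stability inequality
\begin{equation}\label{sym}
\lambda\int\sqrt{f'(u)g'(v)}\,\xi^2\le\int|\nabla\xi|^2 .
\end{equation}
With it, Dupaigne, Ghergu, Goubet and Warnault \cite{DGGW} proved for $f(u)=e^u$ that $u^*$ is smooth if $N\le12$, and that otherwise its singular set has dimension at most $N-12.13\ldots$ See \cite{Ag} for regularity with more general $f$.
\item For pure powers, D\'avila, Dupaigne, Wang and Wei \cite{DDWW} found a monotonicity formula. It gives the optimal range of regularity and a dimension reduction for the singular set.
\item For Lane--Emden systems, Chen, Dupaigne and Ghergu \cite{CDG} showed that $N_*$ is the threshold in the radial class. The nonradial results of \cite{C,HHM,Ha} rest on (\ref{sym}) and stop below $N_*$ when $p\ne q$. In dimensions $N\ge11$, the threshold $N_*$ is reached in \cite{DGH} for asymptotically homogeneous entire solutions.
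\end{itemize}

Inequality (\ref{sym}) cannot reach $N_*$ when $d>0$, because the singular solution satisfies it as soon as $\Lambda(N-2)\le H(N-2)+d^2$. We recover the missing $d^2$ by keeping a term that is discarded in the proof of (\ref{sym}), and by letting the test function depend on the ratio of the two components of a supersolution of the linearized system. This leads to three results.
\begin{itemize}
\item An energy estimate whose exponent goes up to the one dictated by $N_*$, with a constant independent of the dimension (Theorem \ref{energy}).
\item For $(S_\lambda)$, the singular set has dimension at most $N-N_*$, and the extremal solution is bounded if $N<N_*$ (Theorem \ref{system}).
\item For $(N_\lambda)$, the singular set has dimension at most $N-\lceil N_*\rceil$, and $f'(u^*)\in L^s_{loc}$ for $s<\lceil N_*\rceil/4$ (Theorem \ref{fourth}).
\end{itemize}

Our local statements concern nonnegative $C^2$ solutions of
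\begin{equation}\label{sys}
-\Delta u=g(v),\qquad-\Delta v=f(u)
\end{equation}
in an open set.

\begin{dfn}
A solution of (\ref{sys}) is stable if there are positive $C^2$ functions $\phi,\psi$ with $-\Delta\phi\ge g'(v)\psi$ and $-\Delta\psi\ge f'(u)\phi$.
\end{dfn}

\begin{dfn}
A number $k$ is admissible if $2c+6\le k<N_*-2$. For such $k$ we write
\[
t=\frac k{2c},\qquad Z=\big(F(u)^t+G(v)^t\big)^{1/2},\qquad V=\sqrt{f'(u)g'(v)}.
\]
\end{dfn}

We recall the standard facts on $(S_\lambda)$; see \cite{BG,M}.
\begin{enumerate}
\item There is $\lambda^*\in(0,\infty)$ such that $(S_\lambda)$ has a smooth minimal solution $(u_\lambda,v_\lambda)$ for $0<\lambda<\lambda^*$, and no smooth solution for $\lambda>\lambda^*$.
\item The minimal solutions increase strictly with $\lambda$. Their limit $(u^*,v^*)$ as $\lambda\nearrow\lambda^*$ is the \textbf{extremal solution}.
\item After a dilation by $\sqrt\lambda$, the pair $(u_\lambda,v_\lambda)$ is a stable solution of (\ref{sys}). By convexity one may take $\phi=u_{\lambda'}-u_\lambda$ and $\psi=v_{\lambda'}-v_\lambda$ with $\lambda'>\lambda$.
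\end{enumerate}
Only $\lambda\ge\lambda^*/2$ matters, so the dilation affects constants only and will be ignored. The \textbf{singular set} $\Sigma$ consists of the points of $\Omega$ with no neighbourhood on which $(u^*,v^*)$ is bounded. The extremal solution is smooth in $\Omega\setminus\Sigma$.

\section{Sufficient estimates for regularity}\label{sec:eps}
Fix an admissible $k$. We prove in Section \ref{sec:energy}, independently of this section, that every stable solution satisfies
\begin{equation}\label{E}
\int\big(|\nabla Z|^2+VZ^2\big)\eta^2\le C\int Z^2|\nabla\eta|^2
\end{equation}
for all compactly supported Lipschitz $\eta$. Here we derive from (\ref{E}) a regularity criterion of the type used in \cite{W,DGGW}.

For large $M$ let $u_M=F^{-1}(M)$ and $v_M=G^{-1}(M)$. The derivative of $\log f$ with respect to $\log F$ is $Ff'/f^2$, and $\frac q{q+1}\le\frac p{p+1}=\frac{c+1+d}{2c}<\frac t2$. So there is $M_0$ such that
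\begin{equation}\label{growth}
f(y)\le f(u_M)\max\{1,F(y)/M\}^{t/2}\qquad\text{for }y\ge0,\ M\ge M_0.
\end{equation}
For $A\ge1$ we have $u_{2AM}-u_{AM}\ge AM/f(u_{2AM})$, and therefore
\begin{equation}\label{shift}
F(y)\le AM,\quad0\le z\le(2A)^{-t/2}\frac M{f(u_M)}\quad\Longrightarrow\quad F(y+z)\le2AM.
\end{equation}
The same statements hold for $g$ and $G$.

The natural length at level $M$ is $\varrho(M)=\big(M/(f(u_M)g(v_M))\big)^{1/2}$. By (A), $M\varrho'(M)/\varrho(M)\to-\frac1{2c}$. After increasing $M_0$, the function $\varrho$ has an inverse $r\mapsto M_r$ on $(0,r_0]$, where $r_0=\varrho(M_0)$, and
\begin{equation}\label{scale}
\vartheta^{-3c/2}\le\frac{M_{\vartheta r}}{M_r}\le\vartheta^{-3c}\quad(\vartheta\le1),\qquad\lim_{r\to0}\frac{M_{\rho r}}{M_r}=\rho^{-2c},\qquad M_r=r^{-2c+o(1)}.
\end{equation}
We set
\[
\Phi(x,r)=M_r^{-t}\fint_{B_r(x)}Z^2 .
\]

\begin{thm}\label{epsreg}
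There are $\e_0,r_1,C>0$, depending only on $f,g,k,N$, with the following property. If $(u,v)$ is a stable solution in $B_r(x)$, $r\le r_1$ and $\Phi(x,r)\le\e_0$, then $Z^2\le CM_r^t$ in $B_{r/2}(x)$.
\end{thm}

The proof uses case (i) of the next lemma. Case (ii) is needed in Section \ref{sec:fourth}.

\begin{lemma}\label{decay}
There is $C_0\ge1$ such that the following holds for each $\vartheta\in(0,\frac14]$ and all sufficiently small $\e>0$. Let $(u,v)$ be stable in $B_r$, with $r\le r_0$, $M\ge M_0$ and $\fint_{B_r}Z^2\le M^t$. Suppose that either
\[
\text{\rm(i)}\ \ r\le\e\varrho(M),\qquad\text{or}\qquad\text{\rm(ii)}\ \ g(v)=v\ \text{ and }\ \varrho(M)\le\e r.
\]
Then $\fint_{B_{\vartheta r}}Z^2\le C_0M^t$.
\end{lemma}

\begin{proof}
By (\ref{E}) and Sobolev's inequality, $\fint_{B_{r/2}}Z^\nu\le CM^{t\nu/2}$ for some $\nu>2$. By H\"older's inequality, it then suffices to show that $F(u),G(v)\le CM$ in $B_{r/4}$ outside a set whose relative measure tends to $0$ with $\e$.

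In $B_{r/2}$ write $u=h+z$, with $h$ harmonic and $z=0$ on the boundary. Then $0\le h\le u$ and $\fint z\le Cr^2\fint g(v)$. Here and below, averages are over $B_{r/2}$. Since $F(h)$ is subharmonic, $F(h)\le CM$ in $B_{r/4}$. By (\ref{shift}) and Chebyshev's inequality, $F(u)\le CM$ in $B_{r/4}$ outside a set of relative measure at most $\delta_u$. In the same way, $G(v)\le CM$ outside a set of relative measure at most $\delta_v$, where
\[
\delta_u=\frac{Cr^2f(u_M)}M\fint g(v),\qquad\delta_v=\frac{Cr^2g(v_M)}M\fint f(u).
\]
In case (i), (\ref{growth}) gives $\delta_u+\delta_v\le Cr^2/\varrho(M)^2\le C\e^2$.

In case (ii) we have $-\Delta\phi\ge\psi$, so $\Delta(\xi^2/\phi)\ge2\xi\Delta\xi/\phi+\xi^2\psi/\phi^2$ for $\xi\in C_c^\infty$. Hence
\[
\int f'(u)\xi^2\le-\int\psi\,\Delta(\xi^2/\phi)\le\int(\Delta\xi)^2,
\]
and thus $\fint f'(u)\le Cr^{-4}$. When $g(v)=v$, (A) also gives
\begin{equation}\label{fprime}
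C^{-1}\varrho(F(y))^{-4}\le f'(y)\le C\varrho(F(y))^{-4}\qquad\text{if }F(y)\ge M_0 .
\end{equation}
So the set $\{F(u)>M_{\sqrt\e r}\}$ has relative measure at most $C\e^2$, and $M_{\sqrt\e r}\le\sqrt\e M_{\e r}\le\sqrt\e M$. This gives the required bound for $F(u)$ directly. Since $t>1$, it also gives $\fint F(u)=o(M)$ as $\e\to0$. Finally $f\le C\sqrt{f'F}$, so $r^2\fint f(u)=o(\sqrt M)$ by the Cauchy--Schwarz inequality. As $g(v_M)\le\sqrt{2M}$, we get $\delta_v=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epsreg}]
Take $\vartheta=1/(4C_0)$, a small $\e$, and $r_1=\e r_0$. Let $y\in B_{r/2}(x)$, $M=M_{r/\e}$ and $\rho_j=\vartheta^jr/2$. If $\e_0$ is small, (\ref{scale}) gives $\fint_{B_{\rho_0}(y)}Z^2\le M^t$. Since $C_0^{j/t}M\le M_{\vartheta^jr/\e}$, Lemma \ref{decay}(i) applies at every step, and $\fint_{B_{\rho_j}(y)}Z^2\le C_0^jM^t$ for all $j$. By (\ref{growth}) and Jensen's inequality,
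\[
u(y)\le\fint_{B_{\rho_0}(y)}u+C\sum_j\rho_j^2\fint_{B_{\rho_j}(y)}g(v)\le u_M+Cr^2g(v_M)=u_M+\frac{C\e^2M}{f(u_M)}.
\]
For small $\e$, (\ref{shift}) yields $F(u(y))\le2M\le2M_r$. The same argument applies to $G(v(y))$.
\end{proof}

\begin{lemma}\label{local}
A family of stable solutions that is bounded in $L^1(\Omega)$ has $Z$ bounded in $H^1_{loc}(\Omega)$.
\end{lemma}

\begin{proof}
The equations bound $f(u)$ and $g(v)$ in $L^1_{loc}$. By (A), $F\le C(1+f^3)$ and $G\le C(1+g^3)$, so a small power of $Z$ is bounded in $L^1_{loc}$. Let $\eta$ be a cut-off function and let $\nu>2$ be a Sobolev exponent. By (\ref{E}) and H\"older's inequality,
\[
\|Z\eta^n\|_\nu\le C\|Z\eta^{n-1}\|_2\le C\|Z\eta^n\|_\nu^{1-1/n}\|Z\|_{L^{a}(\operatorname{supp}\eta)}^{1/n},\qquad\frac1{a}=\frac n2-\frac{n-1}\nu .
\]
For large $n$ the exponent $a$ is small, so $Z$ is bounded in $L^\nu_{loc}$. Now apply (\ref{E}) again.
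\end{proof}

\section{A general energy estimate}\label{sec:energy}

\begin{thm}\label{energy}
Let $k$ be admissible. There is $C=C(f,g,k)$ such that (\ref{E}) holds for every stable solution of (\ref{sys}), in every open subset of $\R^N$ and for every $N$.
\end{thm}

The proof combines a stability inequality, a divergence identity and a pointwise inequality. The first is (\ref{sym}) with the discarded terms restored. Put
\[
P=\frac12\Big(f'(u)\frac\phi\psi+g'(v)\frac\psi\phi\Big)\ge V .
\]

\begin{lemma}\label{stab}
For every compactly supported Lipschitz $\xi$,
\[
\int\Big(P+\frac14\Big|\nabla\log\frac\phi\psi\Big|^2\Big)\xi^2\le\int|\nabla\xi|^2 .
\]
\end{lemma}

\begin{proof}
The function $S=\frac12\log(\phi\psi)$ satisfies $-\Delta S\ge|\nabla S|^2+\frac14|\nabla\log(\phi/\psi)|^2+P$. Multiply by $\xi^2$, integrate by parts, and use $2\xi\nabla\xi\cdot\nabla S-\xi^2|\nabla S|^2\le|\nabla\xi|^2$.
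\end{proof}

Lower order terms will be collected in $\mathcal R=V+|\nabla\log(1+u)|^2+|\nabla\log(1+v)|^2$. Lemma \ref{stab} and the logarithmic Caccioppoli inequality for positive superharmonic functions give
\begin{equation}\label{low}
\int\mathcal R\,\eta^2\le9\int|\nabla\eta|^2 .
\end{equation}

We write $H=H(k)$, $\Lambda=\Lambda(k)$ and
\[
\kappa=\frac k2,\qquad\mu=\kappa-c+1,\qquad b=\kappa+\mu,\qquad b'=b-\frac{d^2}b,\qquad L=\kappa b'-H .
\]
Then $k-\alpha=b+d$, $k-\beta=b-d$ and $L=\kappa\mu+d^2(1-\kappa/b)$. Since $k$ is admissible and $d\le1\le c$,
\begin{equation}\label{par}
\Lambda>H\ge15,\qquad\kappa\ge4,\qquad\mu\ge4,\qquad b'\ge\tfrac{15}2,\qquad L\ge\kappa\mu .
\end{equation}
Define $w_1,w_2,w,m$ by
\[
e^{2cw_1}=(k-\alpha)F(u),\qquad e^{2cw_2}=(k-\beta)G(v),\qquad m=e^{kw}=\tfrac12\big(e^{kw_1}+e^{kw_2}\big).
\]
Thus $m\ge1$, and $m$ is comparable to $Z^2$. Set also
\[
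s=w_1-w_2,\qquad\theta=\tanh\kappa s,\qquad\Theta=\frac{\cosh(\kappa-c)s}{\cosh\kappa s},\qquad E=\frac{f(u)g(v)}{2c}e^{-c(w_1+w_2)},
\]
\[
X=\nabla w,\qquad Y=\tfrac12\sqrt{1-\theta^2}\,\nabla s,\qquad\omega=\theta X+\sqrt{1-\theta^2}\,Y .
\]
We have $V^2=4c^2(k-\alpha)(k-\beta)\frac{Ff'}{f^2}\frac{Gg'}{g^2}E^2$. Hence there is $c_0>0$ such that
\begin{equation}\label{VE}
V\ge c_0E\ \text{ everywhere},\qquad V/E\to\Lambda\ \text{ as }\min\{u,v\}\to\infty .
\end{equation}

The next lemma does not use stability.

\begin{lemma}\label{div}
Let $J=\frac m{b'}\big(X-\frac db\omega\big)$. For every $\e>0$ there is $C_\e$ such that
\[
\big|\dv J-m(|X|^2+|Y|^2-\Theta E)\big|\le\e m(|X|^2+|Y|^2)+C_\e\mathcal R .
\]
\end{lemma}

\begin{proof}
Let $\pi_i=e^{kw_i}/(2m)$, so that $\pi_1+\pi_2=1$ and $\pi_1-\pi_2=\theta$. Then $\nabla w_1=X+\pi_2\nabla s$ and $\nabla w_2=X-\pi_1\nabla s$. It follows that
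\begin{equation}\label{var}
\pi_1|\nabla w_1|^2+\pi_2|\nabla w_2|^2=|X|^2+|Y|^2,\qquad\pi_1\nabla w_1-\pi_2\nabla w_2=\omega,
\end{equation}
and therefore
\[
J=\frac{e^{kw_1}\nabla w_1}{2(k-\alpha)}+\frac{e^{kw_2}\nabla w_2}{2(k-\beta)} .
\]
From (\ref{sys}),
\[
-\Delta w_1=\alpha|\nabla w_1|^2+(k-\alpha)Ee^{-cs}+R_1,\qquad-\Delta w_2=\beta|\nabla w_2|^2+(k-\beta)Ee^{cs}+R_2,
\]
where $R_1=\frac{(2c-\alpha)f^2-2cFf'}{4c^2F^2}|\nabla u|^2$, and $R_2$ is the analogous expression in $\beta,g,G,v$. Since $\pi_1e^{-cs}+\pi_2e^{cs}=\Theta$, we obtain
\[
\dv J=m(|X|^2+|Y|^2-\Theta E)-\frac{e^{kw_1}R_1}{2(k-\alpha)}-\frac{e^{kw_2}R_2}{2(k-\beta)} .
\]
By (A), $|R_1|\le\e|\nabla w_1|^2$ where $u$ exceeds a constant depending on $\e$. Elsewhere $e^{kw_1}|R_1|\le C_\e|\nabla\log(1+u)|^2$. The term $R_2$ is treated in the same way.
\end{proof}

The following pointwise inequality is where the term $d^2$ is recovered.

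\begin{lemma}\label{alg}
Let $0<\delta\le1$, let $\chi:\R\to[0,1]$ be smooth, and let $\sigma$ be a $C^1$ function with gradient $W$. Put
\[
\Gamma=\delta+\theta^2+7\chi(\sigma),\qquad\ell=\frac1L\Big(\theta^2-b'd\int_0^\sigma(1-\chi)\Big),\qquad\mathcal N=\frac{\nabla(\theta^2)+(H+\Gamma)\nabla\ell}{b'},
\]
\[
Q=\tfrac14|W-2dX|^2-\big|\kappa X+\tfrac12\nabla\ell\big|^2+(H+\Gamma)(|X|^2+|Y|^2)+\mathcal N\cdot\Big(X-\frac db\omega\Big).
\]
Then $Q\ge\frac\delta{40}\big(|X|^2+|Y|^2+|W|^2\big)$.
\end{lemma}

\begin{proof}
Write $\chi$ for $\chi(\sigma)$, and put $a=\sqrt\Gamma\,|X|$, $y=|Y|$, $z=|W|$. Note that $\Gamma\le9$. From $L\nabla\ell=\nabla(\theta^2)-b'd(1-\chi)W$ and $H+L=\kappa b'$ we get
\begin{equation}\label{N}
\mathcal N=\Big(\kappa+\frac\Gamma{b'}\Big)\nabla\ell+d(1-\chi)W=\frac\kappa L\nabla(\theta^2)-\frac{Hd}L(1-\chi)W+\frac\Gamma{b'}\nabla\ell .
\end{equation}
The first expression, together with $H=\kappa^2-d^2$, gives
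\[
Q=a^2+(H+\Gamma)y^2+\tfrac14z^2-\tfrac14|\nabla\ell|^2-d\chi\,X\cdot W+\frac\Gamma{b'}X\cdot\nabla\ell-\frac db\,\mathcal N\cdot\omega .
\]
We have $|\nabla(\theta^2)|=4\kappa|\theta|\sqrt{1-\theta^2}\,y\le2\kappa y$. By (\ref{par}), $\kappa/L\le\frac14$, $H/L\le\frac\kappa4$ and $b'/L\le\frac1\mu+\frac1\kappa\le\frac12$. Using the second expression in (\ref{N}), we find
\[
|\nabla\ell|\le\tfrac12(y+z),\qquad|\mathcal N|\le\kappa\big(\tfrac12y+\tfrac14z\big)+\tfrac35(y+z)\le b\big(\tfrac12y+\tfrac14z\big).
\]
Since $|\omega|\le|\theta||X|+y$ and $\frac\Gamma{2b'}|X|\le\frac a5$,
\[
Q\ge a^2+15y^2+\tfrac14z^2-\tfrac1{16}(y+z)^2-\chi|X|z-\tfrac15a(y+z)-\big(\tfrac12y+\tfrac14z\big)\big(|\theta||X|+y\big).
\]
Now $|\theta||X|\le a$, and the Cauchy--Schwarz inequality gives
\[
\big(\chi+\tfrac14|\theta|\big)|X|\le\big(\tfrac17+\tfrac1{16}\big)^{1/2}a\le\tfrac7{15}a .
\]
Therefore
\[
Q\ge a^2+14y^2+\tfrac3{16}z^2-\tfrac23az-\tfrac34ay-\tfrac38yz .
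\]
Finally $\frac23az\le\frac34a^2+\frac4{27}z^2$, $\frac34ay\le\frac18a^2+\frac98y^2$ and $\frac38yz\le4y^2+\frac1{100}z^2$. So $Q\ge\frac18a^2+8y^2+\frac1{40}z^2$, and $a^2\ge\delta|X|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Fix $\delta\in(0,1]$ with $H+3\delta\le\Lambda$. Let $\e>0$ be small. It will be chosen in Step 3 in terms of $k$ and $\delta$.

\medskip\noindent\emph{Step 1: choice of $\sigma$ and $\chi$.} For large arguments define $L_1$ and $L_2$ by
\[
L_1(w_1)=\log\frac{f(u)}{\sqrt{F(u)}},\qquad L_2(w_2)=\log\frac{g(v)}{\sqrt{G(v)}} .
\]
By (A), $L_1'\to c-\alpha=1+d$ and $L_2'\to c-\beta=1-d$. Choose $D\in C^1(\R)$ with $|D'-2d|\le\e$ on $\R$ and $D=L_1-L_2$ near $+\infty$. Let
\[
\sigma=\log\frac\phi\psi+D(w).
\]
Since $\Theta\to0$ as $|s|\to\infty$, there is $s_0$ such that $(H+9)\Theta\le c_0/2$ for $|s|\ge s_0$. The function $w$ lies between $w_1$ and $w_2$. So by (A) and (\ref{VE}) there are $T$ and $C_1$ such that
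\begin{equation}\label{good}
V\ge(H+2\delta)E,\qquad\Big|D(w)-\frac12\log\frac{f'(u)}{g'(v)}\Big|\le C_1\qquad\text{where }|s|\le s_0,\ w\ge T .
\end{equation}
Take $R>C_1$ with $\cosh(R-C_1)\ge1+(H+9)/c_0$. Choose $\chi$ with $\chi=0$ on $[-R,R]$, $\chi=1$ near $\pm\infty$ and $|\chi'|\le\e$. Define $\Gamma,\ell,Q$ as in Lemma \ref{alg}. Since $1-\chi$ has compact support, $|\ell|$ is bounded by a constant independent of the solution.

\medskip\noindent\emph{Step 2: the terms without derivatives.} We claim that for some $c_1>0$,
\begin{equation}\label{pot}
m\big(P-(H+\Gamma)\Theta E\big)\ge c_1mV-CV .
\end{equation}
Where $|s|\ge s_0$, the left side is at least $mV/2$. Where $w\le T$, the function $m$ is bounded and (\ref{pot}) follows from (\ref{VE}). So we may assume (\ref{good}).

If $\chi(\sigma)>0$, then $|\sigma|\ge R$ and
\[
P=V\cosh\Big(\log\frac\phi\psi+\frac12\log\frac{f'(u)}{g'(v)}\Big)\ge V\cosh(R-C_1)\ge V+(H+9)E .
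\]
Suppose now that $\chi(\sigma)=0$. The convexity of $\cosh$ gives
\[
1-\Theta\ge\frac c\kappa\Big(1-\frac1{\cosh\kappa s}\Big)\ge\frac{c\,\theta^2}{2\kappa},
\]
and $H\ge\kappa^2-1\ge2\kappa$. Hence $H(1-\Theta)\ge\theta^2$, and
\[
(H+\Gamma)\Theta E\le(H+\delta)E\le\frac{H+\delta}{H+2\delta}V .
\]
This proves (\ref{pot}).

\medskip\noindent\emph{Step 3: conclusion.} Apply Lemma \ref{stab} with $\xi=\eta\,e^{\kappa w+\ell/2}$, and add the identity
\[
\int\dv\big(\eta^2e^\ell(H+\Gamma)J\big)=0 .
\]
We have $\nabla\log(\phi/\psi)=W-D'(w)X$ and $\nabla\Gamma=\nabla(\theta^2)+7\chi'(\sigma)W$. With $\mathcal G^2=|X|^2+|Y|^2+|W|^2$, Lemma \ref{div} gives
\begin{multline*}
\int me^\ell\big(P-(H+\Gamma)\Theta E+Q-C_2\e\,\mathcal G^2\big)\eta^2\\
\le C\int m\big(\mathcal G|\eta||\nabla\eta|+|\nabla\eta|^2\big)+C\int\mathcal R\,\eta^2 .
\end{multline*}
The term $C_2\e\,\mathcal G^2$ accounts for $D'-2d$, for $\chi'$ and for the first error in Lemma \ref{div}. The constant $C_2$ depends only on $k$, so we may choose $\e$ with $C_2\e\le\delta/80$. Lemma \ref{alg}, (\ref{pot}), (\ref{low}) and Young's inequality now yield
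\[
\int m(\mathcal G^2+V)\eta^2\le C\int m|\nabla\eta|^2 .
\]
By (\ref{var}), $|\nabla Z|^2\le Cm(|X|^2+|Y|^2)$, and (\ref{E}) follows.
\end{proof}

\begin{remark}\label{weaker}\rm
a) The proof uses only the chain rule and integration by parts. So (\ref{E}) holds with the same constant on any Riemannian manifold, with or without a smooth weight.

b) In Sections \ref{sec:eps} and \ref{sec:energy}, condition (R) can be replaced by the following: $f,g\in C^1[0,\infty)$ are positive on $(0,\infty)$, and the quotients in (A) are bounded below by positive constants. This includes $f(u)=u^p$ and $g(v)=v^q$.
\end{remark}

\section{The singular set in higher dimension (I)}
We first treat the system, for which the energy estimate is our only tool.

\begin{thm}\label{system}
Let $(u^*,v^*)$ be the extremal solution of $(S_\lambda)$, and let $Z_*,V_*$ be the corresponding functions $Z,V$.
\begin{enumerate}
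\item For every admissible $k$, $Z_*\in H^1(\Omega)$ and $V_*Z_*^2\in L^1(\Omega)$.
\item If $N\ge N_*$, then $\Sigma$ has Hausdorff dimension at most $N-N_*$.
\item If $N<N_*$, then $(u^*,v^*)$ is bounded, hence smooth.
\end{enumerate}
\end{thm}

\begin{proof}
We estimate $(u,v)=(u_\lambda,v_\lambda)$ uniformly in $\lambda$.

(1) Since $Z=\sqrt2$ on $\partial\Omega$, we may take $\eta=\min\{(Z-2)_+,1\}$ in (\ref{E}). On $\{Z\le3\}$ the functions $u,v$ are bounded by a constant $T$. Testing the equations with $\min\{u,T\}$ and $\min\{v,T\}$, and using (\ref{growth}), we find
\[
\int_\Omega|\nabla Z|^2+VZ^2\le C+C\int_{\{Z\le3\}}|\nabla Z|^2\le C+C\int_\Omega f(u)+g(v)\le C\int_\Omega Z .
\]
Poincar\'e's inequality for $Z-\sqrt2$ bounds the left side, and we let $\lambda\nearrow\lambda^*$.

(2) Let $0<\gamma<k$. Since $|\nabla Z_*|^2\in L^1$, every $x$ outside a set of dimension at most $N-2-\gamma$ satisfies $\int_{B_r(x)}|\nabla Z_*|^2\le r^{N-2-\gamma}$ for all small $r$; see \cite[Section 2.4.3]{EG}. At such a point, Poincar\'e's inequality on dyadic balls gives $\fint_{B_r(x)}Z_*^2\le C_xr^{-\gamma}$. Now $Z\le Z_*$ and $M_r^t=r^{-k+o(1)}$. So $\Phi(x,r)\to0$ as $r\to0$, uniformly in $\lambda$, and $x\notin\Sigma$ by Theorem \ref{epsreg}. Let $\gamma$ and $k$ tend to $N_*-2$.

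(3) Choose $k>N-2$. By the bound in (1) and Sobolev's inequality, $F(u)$ and $G(v)$ are bounded in $L^\tau(\Omega)$ for some $\tau>\frac N{2c}$. Fix $a\in(\frac N2,c\tau)$, and let $M=\max\{\|F(u)\|_\infty,\|G(v)\|_\infty\}$. By (A), $g\le C_\e G^{\frac1{p+1}+\frac1c+\e}$. Since $\frac\tau a>\frac1c$, there is $\delta>0$ with
\[
\|u\|_\infty\le C\|g(v)\|_a\le C\big(1+M^{\frac1{p+1}-\delta}\big).
\]
If $p=\infty$, this bounds $u$. If $p<\infty$, then $F(u)\le C_\e(1+u)^{p+1+\e}$. In both cases $\|F(u)\|_\infty\le CM^{1-\delta'}$ for some $\delta'>0$. The same holds for $G(v)$, so $M\le C$.
\end{proof}

As a by-product, the radial symmetry assumption can be removed from the Liouville theorem of \cite{CDG}.

\begin{cor}
If $p<\infty$ and $N<N_*$, the system $-\Delta u=v^q$, $-\Delta v=u^p$ has no positive stable solution in $\R^N$.
\end{cor}

\begin{proof}
Every positive solution satisfies $\fint_{B_R}u^p\le CR^{-p\alpha}$ and $\fint_{B_R}v^q\le CR^{-q\beta}$ for $R\ge1$ \cite[Lemma 2.1]{HHM}. So the pairs $(R^\alpha u(R\,\cdot),R^\beta v(R\,\cdot))$ are bounded in $L^1(B_2)$. By Remark \ref{weaker}, Lemma \ref{local} and (\ref{E}) apply to them and give
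\[
\int_{B_R}u^{\frac{p-1}2+(p+1)t}\,v^{\frac{q-1}2}\le CR^{N-2-k}.
\]
Take $k>N-2$ and let $R\to\infty$.
\end{proof}

\section{The singular set in higher dimension (II)}\label{sec:fourth}
We return to $(N_\lambda)$, where $N_*$ can be rounded up to an integer. In this section $g(v)=v$, so that $c=\beta=\alpha+2$. We put $n_*=\lceil N_*\rceil\ge13$. In view of Theorem \ref{system}(3), we assume $N\ge n_*$.

\begin{thm}\label{fourth}
Let $u^*$ be the extremal solution of $(N_\lambda)$.
\begin{enumerate}
\item Every compact subset of $\Sigma$ has upper Minkowski dimension at most $N-n_*$. In particular, $\Sigma$ has Hausdorff dimension at most $N-n_*\le N-13$.
\item $f'(u^*)\in L^s_{loc}(\Omega)$ for all $s<n_*/4$, and $f'(u^*)\in L^s(\Omega)$ for all $s<N_*/4$.
\end{enumerate}
\end{thm}

This will follow from a local estimate for classical solutions.

\begin{thm}\label{cover}
Let $\mathcal F$ be a family of stable solutions of (\ref{sys}) that is bounded in $L^1(\Omega)$. Let $K\subset\Omega$ be compact and $\gamma>N-n_*$. There is $C$ such that, for all $(u,v)\in\mathcal F$ and $0<\rho\le1$, the set $\{x\in K:f'(u(x))\ge\rho^{-4}\}$ can be covered by $C\rho^{-\gamma}$ balls of radius $\rho$.
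\end{thm}

We blow up to the model equation and apply Federer's dimension reduction. The idea of obtaining sharp integrability from such coverings is that of Cheeger and Naber \cite{CN}. Fix an admissible $k$ with $k+2\ge n_*-1$.

For small $r$ let $a_r=u_{M_r}$ and $b_r=M_r/f(a_r)=r^2v_{M_r}$. Put $F_r(y)=F(a_r+b_ry)/M_r$. Then $F_r(0)=F_r'(0)=1$. By (A), $(F_r/F_r')'\to\frac1{p+1}$ uniformly where $F_r$ is bounded away from zero. Since $F_r$ and $F_r'$ are monotone, they converge as $r\to0$, locally uniformly where they are defined, to $F_0$ and $F_0'$, where
\[
F_0(y)=\Big(1+\frac y{p+1}\Big)_+^{p+1}\quad(p<\infty),\qquad F_0(y)=e^y\quad(p=\infty).
\]
The \emph{rescaling} of $u$ at $(x,r)$ is $U=(u(x+r\,\cdot)-a_r)/b_r$. It satisfies
\begin{equation}\label{resc}
-\Delta U=\frac{v(x+r\,\cdot)}{v_{M_r}},\qquad\Delta^2U=\frac{M_r}{2(M_r-1)}F_r'(U).
\end{equation}
For a rescaling we put $Z_U=M_r^{-t/2}Z(x+r\,\cdot)$.

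A \emph{blow-up sequence} is a sequence $U_n$ of rescalings of members of $\mathcal F$ at $(x_n,r_n)$, where $r_n\to0$ and $\operatorname{dist}(x_n,K)\to0$. We say that $U_n\to U$ if $U_n\rightharpoonup U$ in $W^{4,2}_{loc}(\R^N)$ and
\[
Z_{U_n}\to Z_U:=\big(F_0(U)^t+|\Delta U|^{2t}\big)^{1/2}\qquad\text{in }L^2_{loc}(\R^N).
\]
Let $\K$ be the set of limits of blow-up sequences.

\begin{lemma}\label{compact}
Every $U\in\K$ satisfies $\Delta^2U=\frac12F_0'(U)$ and $Z_U\in H^1_{loc}(\R^N)$. Let $U_n$ be a blow-up sequence, or a sequence in $\K$, with $\fint_{B_1}Z_{U_n}^2\ge\e_0$. Then a subsequence converges to an element of $\K$.
\end{lemma}

\begin{proof}
Fix a small $r_2>0$, and let $x$ be within distance $r_2$ of $K$. We first show that
\begin{equation}\label{upper}
\Phi(x,r)\le C\qquad\text{for }r\le r_2 .
\end{equation}
For $r=r_2$ this is Lemma \ref{local}. Take $\vartheta=1/(4C_0)$ and $\e$ as in Lemma \ref{decay}. If $\Phi(x,r)\ge\e^{-3ct}$, then $M=\Phi(x,r)^{1/t}M_r\ge M_{\e r}$ by (\ref{scale}). Case (ii) then gives $\Phi(x,\vartheta r)\le C_0\vartheta\,\Phi(x,r)\le\Phi(x,r)$. Otherwise $\Phi(x,\vartheta r)\le\vartheta^{-N}\e^{-3ct}$. Iteration proves (\ref{upper}).

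In particular $\fint_{B_r(x)}v\le CM_r^{1/2}$. Since $c\ge2$, (\ref{scale}) gives $M_{Rr}\le R^{-3}M_r$ for $1\le R\le r_0/r$. For $r\le r_2/2$, Green's representation of $u$ in $B_{r_2}(x)$ yields
\[
\fint_{B_r(x)}|\nabla u|\le C+C\sum_{j\ge0,\ 2^jr\le r_2}2^jr\,M_{2^jr}^{1/2}\le CrM_r^{1/2}\le\frac{Cb_r}r .
\]

Let $U_n$ be a blow-up sequence. By the above, $\nabla U_n$ is bounded in $L^1_{loc}$, and
\begin{equation}\label{tail}
\limsup_n\fint_{B_R}Z_{U_n}^2\le CR^{-3t}\qquad\text{for }R\ge1 .
\end{equation}
By (\ref{E}), $Z_{U_n}$ is bounded in $H^1_{loc}$. By (\ref{growth}), $F_{r_n}'(U_n)$ is bounded in $L^2_{loc}$. Let $m_n$ be the mean of $U_n$ on $B_1$. Elliptic estimates for (\ref{resc}) bound $U_n-m_n$ in $W^{4,2}_{loc}$. Along a subsequence, $U_n-m_n$, $\Delta U_n$ and $Z_{U_n}$ therefore converge in $L^2_{loc}$ and almost everywhere. This proves the first assertion. For the second, it remains to bound $m_n$.

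Since $F_r(y)\ge1+y$, we have $m_n\le C$. If $m_n\to-\infty$, then $F_{r_n}(U_n)$ and $F_{r_n}'(U_n)$ tend to $0$ almost everywhere. The limit of $\Delta U_n$ is then harmonic in $\R^N$, and it vanishes by (\ref{tail}). Thus $Z_{U_n}\to0$ in $L^2(B_1)$, contrary to the assumption.

The bounds above pass to the elements of $\K$, and the case of a sequence in $\K$ follows by a diagonal argument.
\end{proof}

By (\ref{scale}), replacing $(x_n,r_n)$ with $(x_n+r_ny,\rho r_n)$ changes the limit $U$ into
\[
U_{y,\rho}=\rho^\alpha U(y+\rho\,\cdot)+2c\,\frac{\rho^\alpha-1}\alpha,
\]
where the last fraction means $\log\rho$ if $\alpha=0$. So $\K$ is invariant under these maps, and $Z_{U_{y,\rho}}=\rho^{k/2}Z_U(y+\rho\,\cdot)$. Define the closed set
\[
\Sigma(U)=\Big\{y:\ \rho^k\fint_{B_\rho(y)}Z_U^2\ge\e_0\ \text{ for all }\rho>0\Big\}.
\]
If $U_n\to U$ in $\K$ and $\Sigma(U_n)\ni y_n\to y$, then $y\in\Sigma(U)$. We call $U\in\K$ a \emph{cone} if $0\in\Sigma(U)$ and $U_{0,\rho}=U$ for all $\rho$. The next lemma is an integrated form of the monotonicity formula of \cite{DDWW}, written so as to include the exponential.

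\begin{lemma}\label{cones}
Let $U\in\K$ and $y\in\Sigma(U)$. Every sequence $\rho_j\to0$ has a subsequence along which $U_{y,\rho_j}$ converges to a cone.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, the family $\{U_{y,\rho}\}_{\rho>0}$ is precompact. Let $\widehat U(\tau,\zeta)=U_{y,e^\tau}(\zeta)$ on $\R\times S^{N-1}$. The $W^{4,2}$ norm of $\widehat U$ and the integral of $F_0(\widehat U)$ are bounded uniformly on all slabs of unit length. Put
\[
a_1=N-2-2\alpha,\quad a_2=N-2-2\beta,\quad A_1=\alpha(N-2-\alpha),\quad A_2=\beta(N-2-\beta).
\]
Since $N>2c+8$, we have $a_1,a_2,A_2>0$ and $A_1\ge0$. The equation for $U$ becomes
\[
(\partial_\tau^2+\Delta_\zeta+a_2\partial_\tau-A_2)(\partial_\tau^2+\Delta_\zeta+a_1\partial_\tau-A_1)\widehat U=\tfrac12F_0'(\widehat U)+\text{const}.
\]
Multiply by $\eta(\tau)\widehat U_\tau$ and integrate. Here $\eta=1$ on $[-T,0]$, and $\eta$ is cut off on the two adjacent unit intervals. The right side and the terms of even order in $\partial_\tau$ produce only integrals over the support of $\eta'$, which are bounded independently of $T$. The odd part of the operator is
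\[
(a_1+a_2)(\partial_\tau^2+\Delta_\zeta)\partial_\tau-(a_1A_2+a_2A_1)\partial_\tau .
\]
Hence
\[
\int\eta\Big((a_1+a_2)\big(\widehat U_{\tau\tau}^2+|\nabla_\zeta\widehat U_\tau|^2\big)+(a_1A_2+a_2A_1)\widehat U_\tau^2\Big)\le C .
\]
So $\widehat U_\tau\in L^2(\{\tau<0\})$, and every limit of the translates $\widehat U(\log\rho_j+\cdot,\cdot)$ is independent of $\tau$.
\end{proof}

\begin{lemma}\label{federer}
If $U\in\K$ and $\gamma>N-n_*$, then $\Hm^\gamma(\Sigma(U))=0$.
\end{lemma}

\begin{proof}
Suppose that a cone $U$ is invariant under translations along a subspace $S$ of codimension $j$. Then $Z_U$ is a nonzero $H^1_{loc}$ function of $j$ variables, homogeneous of degree $-k/2$. This forces $j>k+2\ge n_*-1$. Hence $\dim S\le N-n_*<\gamma$.

The rest is Federer's argument; see \cite[Chapter 11]{Gi}. At $\Hm^\gamma$-almost every $y\in\Sigma(U)$ one has $\limsup_{\rho\to0}\rho^{-\gamma}\Hm^\gamma_\infty(\Sigma(U)\cap B_\rho(y))>0$. Also, $\Hm_\infty^\gamma(\Sigma(U)\cap\overline{B_1})$ is upper semicontinuous under convergence in $\K$. By Lemma \ref{cones}, a suitable blow-up at such a point is a cone $U'$ with $\Hm^\gamma(\Sigma(U'))>0$.

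If the lemma fails, we can therefore choose a cone $U$ with $\Hm^\gamma(\Sigma(U))>0$ whose space $S$ of translation invariance has maximal dimension. Since $\dim S<\gamma$, we can blow up as above at a point $y\notin S$. The new cone is invariant along $S$. It is also invariant along $\R y$, because $U$ is a cone. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
By (\ref{fprime}), it suffices to cover $S_\rho=\{x\in K:Z(x)^2\ge M_\rho^t\}$ for small $\rho$. We claim that there is $\vartheta_0\in(0,1)$ with the following property. If $r\le\vartheta_0$, $\rho\le\vartheta_0r$ and $x\in S_\rho$, then $S_\rho\cap B_r(x)$ is covered by balls centred in $S_\rho$ whose radii $r^{(i)}$ satisfy
\[
r^{(i)}\ge\vartheta_0r,\qquad\sum_i(r^{(i)})^\gamma\le\tfrac12r^\gamma .
\]

If not, there are counterexamples $(u_n,x_n,r_n,\rho_n)$ with $\vartheta_0=1/n$. Since $M_{\rho_n}/M_{r_n}\to\infty$, Theorem \ref{epsreg} gives $\Phi(x_n,r_n)>\e_0$ for large $n$. So a subsequence of the rescalings at $(x_n,r_n)$ converges to some $U\in\K$. By Lemma \ref{federer}, $\Sigma(U)\cap\overline{B_1}$ is covered by finitely many open balls $B_{s_i}(y_i)$ with $\sum(2s_i)^\gamma\le\frac12$.

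For each $y\in\overline{B_1}$ outside these balls there is $\rho_y>0$ such that
\[
\lim_n\Phi(x_n+r_ny,\rho_yr_n)=\rho_y^k\fint_{B_{\rho_y}(y)}Z_U^2<\e_0 .
\]
By Theorem \ref{epsreg} and compactness, $Z_{U_n}\le C$ on $\overline{B_1}\setminus\bigcup B_{s_i}(y_i)$ for large $n$. So $S_{\rho_n}\cap B_{r_n}(x_n)$ is covered by the balls $B_{s_ir_n}(x_n+r_ny_i)$. Discard those that miss $S_{\rho_n}$, recentre the others in $S_{\rho_n}$ and double their radii. This contradicts the choice of the counterexamples and proves the claim.

Now cover $S_\rho$ by a bounded number of balls of radius $\vartheta_0$ centred in $S_\rho$. Apply the claim repeatedly to every ball of radius at least $\rho/\vartheta_0$. The sum of the $\gamma$-th powers of the radii never increases, and after finitely many steps all radii lie in $[\rho,\rho/\vartheta_0)$. So at most $C\rho^{-\gamma}$ balls remain, and each is covered by a bounded number of balls of radius $\rho$.
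\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
The minimal solutions are bounded in $L^1(\Omega)$ by Theorem \ref{system}(1). The sets $K\cap\{f'(u_\lambda)>\rho^{-4}\}$ increase to $E_\rho=K\cap\{f'(u^*)>\rho^{-4}\}$. By Theorem \ref{cover}, the $\rho$-neighbourhood of $E_\rho$ has volume at most $C\rho^{N-\gamma}$, for every $\gamma>N-n_*$. This gives the local integrability. By elliptic regularity, $u^*$ is smooth wherever it is locally bounded. So $\Sigma\cap\operatorname{int}K\subset\overline{E_\rho}$, and (1) follows.

Finally, (A) gives $f'\le C_\e F^{2/c+\e}$. Hence $f'(u^*)^s\le CV_*Z_*^2$ for $\frac12\le s<\frac{k+2}4$, and the global assertion follows from Theorem \ref{system}(1).
\end{proof}

\section{Singular examples}\label{sec:ex}
We show that the local results cannot be improved. Let $n=\lceil N_*\rceil$ and $\kappa_n=(n-2)/2$. Consider $(S_\lambda)$ in the unit ball $B\subset\R^n$ with
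\[
f(u)=(n-2-\beta)(1+\alpha u)^p,\qquad g(v)=(n-2-\alpha)(1+\beta v)^q .
\]
For $\lambda=1$ it has the singular solution
\[
u_s=\frac{|x|^{-\alpha}-1}\alpha,\qquad v_s=\frac{|x|^{-\beta}-1}\beta .
\]
When $p=\infty$, read $e^{(\beta+2)u}$ for $(1+\alpha u)^p$, and $u_s=-\log|x|$.

\begin{lemma}
One has $\lambda^*=1$ and $(u^*,v^*)=(u_s,v_s)$.
\end{lemma}

\begin{proof}
The functions $\min_\pm u_s\big(\frac{x\pm\e e_1}{1+\e}\big)$ and $\min_\pm v_s\big(\frac{x\pm\e e_1}{1+\e}\big)$ form a bounded nonnegative supersolution for $\lambda=(1+\e)^{-2}$. So $\lambda^*\ge1$. As $\lambda\nearrow1$, the minimal solutions increase to a solution $(u,v)\le(u_s,v_s)$. By convexity, $z_1=u_s-u$ and $z_2=v_s-v$ satisfy $-\Delta z_1\le g'(v_s)z_2$ and $-\Delta z_2\le f'(u_s)z_1$ in $B\setminus\{0\}$.

As in \cite{CDG}, the inequality $H(n-2)\ge\Lambda(n-2)$ provides $A>0$ such that $\phi=|x|^{-\kappa_n+d}$ and $\psi=A|x|^{-\kappa_n-d}$ satisfy the reverse inequalities. The ratios $z_1/\phi$ and $z_2/\psi$ vanish on $\partial B$ and tend to zero at the origin. Suppose that the larger of their maxima, $a$, is positive. Then $a\phi-z_1$ and $a\psi-z_2$ are nonnegative and superharmonic in $B\setminus\{0\}$, and positive on $\partial B$. One of them vanishes at an interior point, which is impossible. So $z_1=z_2=0$, and hence $\lambda^*=1$.
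\end{proof}

\begin{remark}\rm
a) Regard these minimal solutions as functions on $B\times\R^{N-n}$. They are stable, bounded in $L^1_{loc}$, and blow up on a subspace of dimension $N-n$. If $q=1$, then up to constant factors and a dilation $u_\lambda$ solves $\Delta^2u=(1+u)^p$ or $\Delta^2u=e^u$. Moreover $f'(u_s)=C|x|^{-4}\notin L^{n/4}(B)$. So Theorem \ref{cover}, and the bounds $N-n_*$ and $n_*/4$ derived from it, are optimal among limits of stable solutions in every dimension $N\ge n_*$. These examples do not satisfy homogeneous Navier conditions.

b) If $N_*$ is an integer, the same examples show that (\ref{E}) fails for $k=N_*-2$, and that the codimension $N_*$ in Theorem \ref{system}(2) is attained by limits of stable solutions. For other exponents with $1<q<p$, we do not know whether $N_*$ can be replaced by $\lceil N_*\rceil$ there.

c) If $ff''/(f')^2$ has a limit, the limit lies in $[0,1]$. When it is $0$ and $f$ is superlinear, $u^*$ is smooth in every dimension by \cite[Theorems 3.1 and 5.1]{CEG}. So the bound $N-13$ for $(N_\lambda)$ holds for every superlinear $f$ as in (R) for which the limit exists. Our method does not cover convex $f$ for which (A) fails, and the bounds on $\Sigma$ concern interior points only.
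\end{remark}

\end{document}
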